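\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{OBS}[THM]{Observation}
\newtheorem{QUE}[THM]{Question}

\newcommand{\C}{\mathcal{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\DF}{\mathrm{DF}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\Fan}{\operatorname{FAN}}
\newcommand{\fan}{\operatorname{Fan}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\step}[2]{\medskip\noindent(#1) \emph{#2}\medskip}

\title{Thresholds for edit distance and brittleness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim, Norin, and Oum compared four measures of the distance from a graph to a class $\C$, assuming that $\C$ excludes the diamond or $K_{2,3}$, and asked how far these assumptions can be relaxed.
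We prove that the edit distance to a minor-closed class $\C$ is bounded by a function of the number of edge-disjoint subgraphs outside $\C$ whenever $\C$ excludes a chain of double fans.
In particular, wheel minors, $K_{2,t}$ minors, and non-outerplanar subgraphs have the edge-Erd\H{o}s--P\'osa property.
We determine exactly which $2$-connected graphs can replace the diamond here, and our extremal example disproves a conjecture of Bruhn, Heinlein, and Joos.
We also show that there are exactly two minimal minor-closed classes for which edge-brittleness is not bounded in terms of edit distance, and that the obstruction theorem for vertex-brittleness holds for a proper minor-closed class if and only if the class excludes a planar graph.
\end{abstract}

\section{Introduction}

Must a graph that is far from a class $\C$ contain many separate reasons for not being in $\C$?

Kim, Norin, and Oum~\cite{KNO} studied this question through four parameters. An \emph{ideal} is a class of graphs closed under taking topological minors. Graphs are simple unless we say otherwise, and $\C$ always denotes an ideal containing $K_2$ and all edgeless graphs.
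\begin{itemize}
\item The \emph{edit distance} $e_\C(G)$ is the least number of edges whose deletion from $G$ leaves a member of $\C$.
\item The \emph{capacity} $\nu_\C(G)$ is the largest number of edge-disjoint subgraphs of $G$ outside $\C$.
\item The \emph{edge-brittleness} $\eta_\C(G)$ is the least number of edges between different parts, over all partitions of $V(G)$ into sets inducing members of $\C$.
\item The \emph{vertex-brittleness} $\kappa_\C(G)$ is the least number of vertices shared by different parts, over all partitions of $E(G)$ into sets forming members of $\C$.
\end{itemize}
A graph is \emph{$\mc F$-free} if it has no topological minor in $\mc F$. Let $\C$ be the class of $\mc F$-free graphs for a finite set $\mc F$ of $2$-connected graphs. The results of~\cite{KNO} rest on two general theorems. If $\C$ excludes the diamond $K_4\setminus e$, then each of $\nu_\C,e_\C,\eta_\C$ is bounded by a function of any other~\cite[Theorem~4.1]{KNO}. If $\C$ excludes $K_{2,3}$, then large $\kappa_\C$ is always witnessed by many copies of one graph glued along a common set of vertices~\cite[Theorem~5.3]{KNO}. Questions~8.5 and~8.6 of that paper ask for the minimal minor-closed classes at which these relations break down. We answer them for $\eta_\C$ and $\kappa_\C$, and for $e_\C$ we find exactly which $2$-connected graphs can take the place of the diamond.

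We begin with the edit distance. The \emph{double fan} $\DF_t$ consists of a path on $t$ vertices, its \emph{rim}, and two adjacent \emph{hubs} joined to every vertex of the rim. The \emph{chain of double fans} $\CF_t$ is the union of $t$ copies of $\DF_t$, where the $i$th copy has hubs $z_{i-1},z_i$ and the copies are otherwise disjoint. Both graphs are planar. Our main result is the following.

\begin{THM}\label{thm:main}
Let $\C$ be the class of $\mc F$-free graphs for a finite set $\mc F$, and suppose that for some $t$ no graph in $\C$ has a $\CF_t$ minor. Then $e_\C$ is bounded by a function of $\nu_\C$.
\end{THM}

By the graph minor theorem~\cite{RS20}, every minor-closed class consists of the $\mc F$-free graphs for some finite $\mc F$. So Theorem~\ref{thm:main} applies to every minor-closed class that excludes some $\CF_t$. For instance, $e_{\mc O}$ and $\nu_{\mc O}$ bound each other for the class $\mc O$ of outerplanar graphs, a case not covered in~\cite{KNO}.

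If $\C$ is the class of graphs with no $H$ minor, the conclusion of Theorem~\ref{thm:main} says that $H$ has the \emph{edge-Erd\H{o}s--P\'osa property}. This was known for cycles~\cite{BHJcycles}, for the multigraphs with two vertices~\cite{RST}, for $K_4$~\cite{BH}, and for the house and the ladder with three rungs~\cite{SU}. Theorem~\ref{thm:main} includes all these cases, although with much worse bounds. It adds, among others, all wheels, all graphs $K_{2,t}$, and the ladders with four and five rungs, which are the first two cases of a question in~\cite{SU}. Among $2$-connected graphs its range is best possible in the following sense.

\begin{THM}\label{thm:dichotomy}
For a $2$-connected graph $H$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item For every minor-closed class $\C$ with $H\notin\C$, $e_\C$ is bounded by a function of $\nu_\C$.
\item $H$ is a minor of a double fan; that is, deleting at most two vertices from $H$ leaves a disjoint union of paths.
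\end{enumerate}
\end{THM}

Bruhn, Heinlein, and Joos~\cite{BHJ} found the first planar graphs without the edge-Erd\H{o}s--P\'osa property, using a graph called the \emph{condensed wall} (see Section~\ref{sec:example}). They conjectured that every planar minor of a condensed wall has the property; see also~\cite{SU}. Deleting two vertices from a condensed wall leaves a subgraph of some $\CF_t$, so Theorem~\ref{thm:main} proves the conjecture for the minors that avoid these two vertices. The example behind Theorem~\ref{thm:dichotomy} shows that the full conjecture is false.

\begin{PROP}\label{prop:tree}
Some tree is a minor of a condensed wall and does not have the edge-Erd\H{o}s--P\'osa property.
\end{PROP}

Next we turn to edge-brittleness. Let $\Theta_n$ be obtained from a path $xyz$ by replacing each edge with $n$ internally disjoint paths of length two, and let $\mc T$ be the class of all minors of the graphs $\Theta_n$. The following answers~\cite[Question~8.5]{KNO}.

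\begin{THM}\label{thm:eta}
The minimal minor-closed classes $\C$ for which $\eta_\C$ is not bounded by a function of $e_\C$ are exactly $\mc O$ and $\mc T$. If a minor-closed class $\C$ contains neither, then $\eta_\C=O(e_\C)$.
\end{THM}

Finally we consider vertex-brittleness. Adapting a definition of~\cite{KNO}, we call $(J,S)$ a \emph{$\C$-snare} if $J\notin\C$, the set $S\subsetneq V(J)$ is independent, and both $J$ and $J\setminus S$ are connected. The graph $\fan(J,S,\ell)$ is the union of $\ell$ copies of $J$ that share $S$ and are otherwise disjoint, and $\Fan(J,S)$ is the smallest ideal containing these graphs for all $\ell$.

\begin{THM}\label{thm:kappa}
Let $\C$ be the class of $\mc F$-free graphs for a finite set $\mc F$, and suppose that some planar subcubic graph is not in $\C$. Then
\begin{enumerate}[\rm(i)]
\item $\kappa_\C$ is bounded on an ideal $\mc G$ if and only if $\Fan(J,S)\not\subseteq\mc G$ for every $\C$-snare $(J,S)$, and
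\item $\kappa_\C$ is bounded by a function of $\nu_\C$.
\end{enumerate}
For a proper minor-closed class $\C$, each of {\rm(i)} and {\rm(ii)} holds if and only if $\C$ excludes a planar graph.
\end{THM}

The traps of~\cite{KNO} are minimal snares, so this extends~\cite[Theorem~5.3]{KNO} from $K_{2,3}$ to all planar subcubic graphs and removes the connectivity assumption on $\mc F$. It also shows that the planar graphs form the only minimal class in the part of~\cite[Question~8.6]{KNO} concerning $\kappa_\C$.

Section~\ref{sec:prelim} collects standard facts. In Section~\ref{sec:general} we introduce \emph{guards}, which are sets of edges such that any subgraph avoiding them can be rerouted away from a few given subgraphs. Section~\ref{sec:df} shows that graphs with no large double fan minor have small guards, and Section~\ref{sec:edit} derives Theorem~\ref{thm:main} from this by linear programming duality. Theorems~\ref{thm:eta} and~\ref{thm:kappa} are proved in Sections~\ref{sec:eta} and~\ref{sec:kappa}, which depend only on Section~\ref{sec:prelim}. The example for Theorem~\ref{thm:dichotomy} and Proposition~\ref{prop:tree} is in Section~\ref{sec:example}, and Section~\ref{sec:remarks} says what remains open.

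\section{Preliminaries}\label{sec:prelim}

For $D\subseteq V(G)$, let $N(D)$ be the set of vertices outside $D$ with a neighbor in $D$. Let $G\br D$ be the graph on $D\cup N(D)$ formed by the edges with an end in $D$. A \emph{piece} is a non-empty set of vertices inducing a connected subgraph; we regard components as pieces. The \emph{$X$-bridges} of $G$ are the graphs $G\br D$ for components $D$ of $G\setminus X$, together with the graphs $G[\{u,v\}]$ for adjacent $u,v\in X$.

\begin{THM}[Robertson and Seymour~\cite{RS5}]\label{thm:grid}
If $H$ is planar, then the graphs with no $H$ minor have bounded tree-width.
\end{THM}

\begin{LEM}\label{l:tw}
Let $G$ have tree-width at most $w$.
\begin{enumerate}[\rm(a)]
\item If a family of connected subgraphs has no $m+1$ disjoint members, then some set of at most $(w+1)m$ vertices meets all its members.
\item Given $\delta>0$ and non-negative vertex weights of total at most $W$, there is a set $X$ with $|X|\le (w+1)W/\delta$ such that each component of $G\setminus X$ has weight at most $\delta$.
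\item Every $X\subseteq V(G)$ lies in a set $X^+$ with $|X^+|\le 2(w+1)|X|$ such that $|N(D)|\le 2w+2$ for every component $D$ of $G\setminus X^+$.
\item Given two families, each of $w+2$ disjoint connected subgraphs, some member of the first is disjoint from some member of the second.
\end{enumerate}
\end{LEM}

\begin{proof}
These are all standard. Part (a) is the packing and covering duality for subtrees of a tree, applied to a tree-decomposition; see~\cite{RS5} or~\cite[Section~3]{KNO}. For (b), apply (a) to the connected subgraphs of weight more than $\delta$. For (c), root a tree-decomposition, choose for each vertex of $X$ a node whose bag contains it, and close this set of nodes under least common ancestors, as in~\cite{FLMS}. We get at most $2|X|$ nodes, and each component of the rest of the tree is adjacent to at most two of them. Let $X^+$ be the union of their bags. If (d) fails, then the unions of a member of the first family with a member of the second are connected and pairwise intersecting. By (a), some $w+1$ vertices meet all these unions. But they miss a member of each family.
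\end{proof}

\section{General lemmas}\label{sec:general}

In this section and the next we fix an integer $k\ge1$ and allow parallel edges. Minors and tree-width refer to the underlying simple graph.

Let $G$ be a graph with a set $X\subseteq V(G)$ of \emph{terminals}. The \emph{pattern} of $A\subseteq E(G)$ is the partition of $X$ given by the components of $(V(G),A)$, and we say that $A$ \emph{realizes} it. A set $F\subseteq E(G)$ is a \emph{guard} if, for all pairwise disjoint $A_1,\dots,A_k\subseteq E(G)$ and every $A_0\subseteq E(G)- F$, there are pairwise disjoint $A_0',\dots,A_k'\subseteq E(G)$ such that $A_i'$ has the same pattern as $A_i$ for each $i$. Clearly $E(G)$ is a guard. The \emph{cost} $c(G,X)$ is the least size of a guard. For a piece $D$ we write $c(D)=c(G\br D,N(D))$.

\begin{OBS}\label{o:basic}
\leavevmode
\begin{enumerate}[\rm(a)]
\item Shrinking $X$, or adding isolated terminals, does not increase the cost.
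\item Let $G$ be the union of edge-disjoint subgraphs $G_i$, where the terminals of $G_i$ include each of its vertices that lies in $X$ or in another $G_j$. If $F_i$ is a guard of $G_i$ for each $i$, then $\bigcup F_i$ is a guard of $G$.
\item If $F$ is a guard, then one pattern realized in $G$ and up to $k$ patterns realized in $G\setminus F$, repetitions allowed, can be realized by disjoint sets.
\item If $|X|\le2$, then $c(G,X)\le k$.
\end{enumerate}
\end{OBS}

\begin{proof}
Part (a) is clear. In (b), the pattern of $A$ is determined by the patterns of the sets $A\cap E(G_i)$. For (c), apply the definition repeatedly, padding with empty sets. In (d) we may assume $|X|=2$. If $k+1$ edge-disjoint paths join the terminals, then $\emptyset$ is a guard. Otherwise a minimum edge cut between them is one.
\end{proof}

A \emph{$q$-strip} is a union $G$ of edge-disjoint \emph{layers} $\Lambda_1,\dots,\Lambda_m$ with $q$-element sets $S_0,\dots,S_m$ such that $S_{i-1}\cup S_i\subseteq V(\Lambda_i)$ and, for $1\le i<m$, the graphs $\Lambda_1\cup\dots\cup\Lambda_i$ and $\Lambda_{i+1}\cup\dots\cup\Lambda_m$ share exactly $S_i$. The terminals of $\Lambda_i$ are $S_{i-1}\cup S_i$, and those of $G$ are $S_0\cup S_m$. The next proof borrows the idea of factoring a word into rich factors; see~\cite{KKS}.

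\begin{LEM}\label{l:full}
Suppose that each layer $\Lambda_i$ of a $q$-strip has a guard $F_i$ with $|F_i|\le N$ such that $\Lambda_i\setminus F_i$ has $q$ disjoint paths from $S_{i-1}$ to $S_i$. Then the cost of the strip is bounded in terms of $k,q,N$.
\end{LEM}

\begin{proof}
Number each $S_i$ by $1,\dots,q$ so that the given paths join equal numbers. A pattern of an interval of layers is then a partition of $q$ left and $q$ right points. Such partitions form a finite monoid: to multiply two, identify the right points of the first with the left points of the second, merge intersecting classes, and forget the identified points. Let $p$ be its order. The pattern of an edge set is the product of its patterns in the layers, and the identity is realized in each $\Lambda_i\setminus F_i$.

The \emph{content} of an interval is the set of patterns realized in at least one of its layers. Put $K=(k+1)p$. An interval is \emph{rich} if it can be divided into $K$ subintervals, each with the same content as the whole.

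We claim that a rich interval has cost zero. Take any $k+1$ patterns realized in it. Each is a product of members of the content, and so of at most $p$ members, since the factors between two equal partial products can be removed. Reserve $p$ subintervals for each of the $k+1$ patterns. Place its factors, in order, in suitable layers of distinct reserved subintervals, and use the identity in all other layers. In each layer at most one of the $k+1$ required patterns is not the identity. By Observation~\ref{o:basic}(c) they can be realized disjointly, which proves the claim.

Given any interval, repeatedly cut off the shortest initial interval having the whole content. If this can be done $K$ times, the interval is rich. Otherwise, separating the last layer of each part cut off, we divide it into fewer than $K$ single layers and at most $K$ intervals of smaller content. By induction on the size of the content, the strip is divided into a bounded number of rich intervals and single layers. Observation~\ref{o:basic}(b) finishes the proof.
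\end{proof}

\begin{COR}\label{c:bridges}
If $|X|\le s$ and $c(D)\le N$ for every component $D$ of $G\setminus X$, then $c(G,X)$ is bounded in terms of $k,s,N$.
\end{COR}

\begin{proof}
Each $X$-bridge, with all of $X$ added as terminals, has cost at most $\max(N,k)$. These graphs are the layers of a strip with $S_i=X$ for all $i$. Apply Lemma~\ref{l:full} with paths of length zero.
\end{proof}

For $q=2$ the paths are not needed.

\begin{LEM}\label{l:two}
If each layer of a $2$-strip $G$ has cost at most $N$, then the cost of $G$ is bounded in terms of $k,N$.
\end{LEM}

\begin{proof}
Choose a smallest guard $F_i$ of each layer. Call $\Lambda_i$ \emph{narrow} if $\Lambda_i\setminus F_i$ has no two disjoint paths from $S_{i-1}$ to $S_i$. Merge each maximal interval of the other layers into one layer, give it a guard of bounded size by Lemma~\ref{l:full}, and renumber. Now one of any two consecutive layers is narrow. The union $F^*$ of the guards of all layers is a guard of $G$. It therefore suffices to find a union $F$ of at most seven of these guards such that every pattern realized in $G\setminus F$ is realized in $G\setminus F^*$. If there are fewer than two narrow layers, take $F=F^*$.

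For narrow $\Lambda_i$, Menger's theorem writes $\Lambda_i\setminus F_i$ as an edge-disjoint union $L_i\cup R_i$, where $S_{i-1}\subseteq V(L_i)$, $S_i\subseteq V(R_i)$, and $C_i=V(L_i)\cap V(R_i)$ has at most one vertex. For narrow layers with indices $i<j$, put
\[G_{ij}=R_i\cup\Lambda_{i+1}\cup\dots\cup\Lambda_{j-1}\cup L_j.\]
Let $\Lambda_a$ and $\Lambda_b$ be the first and last narrow layers, and let $F^0$ be the union of the at most four guards $F_i$ with $i\le a$ or $i\ge b$. The graph $G_{ab}$ meets the terminals and the rest of $G\setminus F^0$ only in $C_a\cup C_b$. So, for a set of edges avoiding $F^0$, its part in $G_{ab}$ affects its pattern only through whether this part joins $C_a$ to $C_b$.

If $G_{ab}\setminus F^*$ has a path from $C_a$ to $C_b$, then $F=F^0$ works. Otherwise there are successive narrow layers $\Lambda_i,\Lambda_j$, so $j\le i+2$, such that $G_{ij}\setminus F^*$ has no path from $C_i$ to $C_j$. Let $F=F^0\cup F_i\cup\dots\cup F_j$. Then $G_{ab}\setminus F$ has no path from $C_a$ to $C_b$. A set avoiding $F$ thus keeps its pattern when its edges in $G_{ab}$ are discarded, and it then avoids $F^*$.
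\end{proof}

\section{Excluding a double fan}\label{sec:df}

The aim of this section is the following theorem.

\begin{THM}\label{thm:guard}
If $G$ has no $\DF_t$ minor and $|X|\le s$, then $c(G,X)$ is bounded in terms of $k,t,s$.
\end{THM}

Throughout the section $G$ has no $\DF_t$ minor, $w=w(t)\ge1$ bounds its tree-width, and all constants may depend on $k$ and $t$. Starting from a piece of large cost, we shall find many nested pieces, each of which can be bypassed inside the previous one, and then build a double fan from the bypasses.

\begin{LEM}\label{l:shrink}
For all $s,N$ there is $N'$ such that if $D$ is a piece, $Z\subseteq D$, $|N(D)\cup Z|\le s$, and $c(D)>N'$, then some piece $D'\subseteq D-Z$ has $|N(D')|\le 2w+2$ and $c(D')>N$.
\end{LEM}

\begin{proof}
Let $X^+$ be given by Lemma~\ref{l:tw}(c) for $N(D)\cup Z$ in $G\br D$, and apply Corollary~\ref{c:bridges} to $(G\br D,X^+)$.
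\end{proof}

Suppose that we are given disjoint paths, possibly of length zero, called \emph{strands}. A \emph{link} is a path between two different strands with no internal vertex on a strand. A \emph{junction} consists of a subpath of a strand, of positive length, and links from this subpath to two different other strands. Junctions are \emph{independent} if their subpaths are edge-disjoint and links of different junctions have disjoint interiors.

\begin{LEM}\label{l:junction}
With $q$ strands, there are fewer than $2(t+1)q^3$ independent junctions.
\end{LEM}

\begin{proof}
Otherwise $2(t+1)$ of them link the same strand $P$ to the same strands $Q,Q'$. Taking every second one along $P$ gives $t+1$ with disjoint subpaths. Contract each of these subpaths together with the interiors of its two links, and contract $Q$ and $Q'$. After shortening $P$ we have a path on $t+1$ vertices, all adjacent to two further vertices. Contracting one end of the path into one of the two gives $\DF_t$.
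\end{proof}

Let $D$ be a piece and let $S,S'$ be disjoint non-empty subsets of $N(D)$. A \emph{passage} for $(D,S,S')$ is a path from $S$ to $S'$ whose interior is non-empty and lies in $D$. There is always at least one.

\begin{LEM}\label{l:bypass}
For all $s,N$ there is $N'$ such that if $|N(D)|\le s$ and $c(D)>N'$, then some passage for $(D,S,S')$ avoids a piece $D'\subseteq D$ with $|N(D')|\le2w+2$ and $c(D')>N$.
\end{LEM}

\begin{proof}
For $q=4w+5,\dots,1$ in turn, we prove the lemma (for all $s,N$) under the assumption that there are passages $P_1,\dots,P_q$ with disjoint interiors.

Let $q=4w+5$, and mark an internal vertex of each $P_j$. By Lemma~\ref{l:tw}(b) there is $Z\subseteq D$ with $|Z|\le 2w+2$ such that each component of $G[D- Z]$ has at most $q/2$ marked vertices. More than $q/2$ of the $P_j$ avoid $Z$, so each component is avoided by one of them. Lemma~\ref{l:shrink} finishes this case.

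Now let $q<4w+5$. By induction we may assume that no $q+1$ passages have disjoint interiors. A \emph{cut} is a set of $q$ vertices of $D$ meeting every passage. Cuts exist by Menger's theorem, and each has one vertex on each $P_j$. Choose a longest sequence of cuts $U_1,\dots,U_m$ that advance strictly along every $P_j$ from $S$ to $S'$. Put
\[U_0=S,\quad U_{m+1}=S',\quad W=N(D)-(S\cup S'),\quad Z=U_1\cup\dots\cup U_m.\]
By a bridge we mean a $(Z\cup N(D))$-bridge of $G\br D$.

\step{1}{Each bridge meets $Z\cup N(D)$ within $U_i\cup U_{i+1}\cup W$ for some $0\le i\le m$.}

If a bridge met $U_a$ and $U_b$ with $b\ge a+2$, then a path through it, together with an initial part of some $P_j$ and a final part of some $P_{j'}$, would contain a passage avoiding $U_{a+1}$. This proves (1).

Assign each bridge to one such $i$, and let $\Lambda_i$ be the union of the bridges assigned to $i$, with terminals $U_i\cup U_{i+1}\cup W$. The part of $P_j$ between $U_i$ and $U_{i+1}$ necessarily lies in $\Lambda_i$.

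\step{2}{If every component of $G[D-Z]$ has cost at most $N_1$, then $c(D)$ is bounded in terms of $s,N_1$.}

By Corollary~\ref{c:bridges}, every union of bridges of one $\Lambda_i$ has bounded cost. Take as strands the interiors of $P_1,\dots,P_q$, which we call \emph{long}, and the single vertices of $W$. An interval of $\Lambda_1,\dots,\Lambda_{m-1}$ is \emph{crowded} if it contains links from one long strand to two different strands. Disjoint crowded intervals give independent junctions, so their number is bounded by Lemma~\ref{l:junction}. Repeatedly cut off the shortest crowded initial interval and separate its last layer. This divides $\Lambda_1,\dots,\Lambda_{m-1}$ into boundedly many single layers and intervals that are not crowded.

Consider an interval that is not crowded. Each long strand is linked in it to at most one strand. Let the \emph{group} of a long strand consist of itself and this partner, if there is one. Distinct groups share no long strand. For a bridge $B$ in the interval, $B\setminus W$ is connected, and it meets $Z$ because $D$ is a piece. Hence the long strands meeting $B$ are connected to one another by links in $B$, and each vertex of $W$ in $B$ is linked to one of them. It follows that all strands meeting $B$ belong to one group.

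The bridges of a group with two strands form a $2$-strip whose layers have bounded cost. The bridges of a group with one strand form a graph with two terminals. Both have bounded cost, by Lemma~\ref{l:two} and Observation~\ref{o:basic}(d). There are at most $q$ groups in each interval, and they share only vertices of $W$. Applying Observation~\ref{o:basic}(b) to all these graphs, the single layers, $\Lambda_0$, and $\Lambda_m$ proves (2).

\medskip
So we may assume that a component $D_1$ of $G[D-Z]$ has cost as large as we wish. Say its bridge is assigned to $i$; note that $|N(D_1)|\le s+2q$. If some passage avoids $D_1$, we apply Lemma~\ref{l:shrink} to $D_1$ and are done. Suppose then that every passage meets $D_1$. Each $P_j$ meets it exactly in the vertices strictly between $U_i$ and $U_{i+1}$. Put $T=N(D_1)\cap U_i$ and $T'=N(D_1)\cap U_{i+1}$.

\step{3}{There are $q+1$ passages for $(D_1,T,T')$ with disjoint interiors.}

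By (1), every passage for $(D,S,S')$ has a subpath from $U_i$ to $U_{i+1}$ whose interior avoids $Z$. Extending this subpath along $P_1,\dots,P_q$ gives a passage, which must meet $D_1$. So the subpath itself meets $D_1$ and is a passage for $(D_1,T,T')$. If (3) were false, Menger's theorem would therefore give a cut contained in $D_1$. It could be inserted between $U_i$ and $U_{i+1}$, contrary to the choice of $m$. This proves (3).

By induction, some passage for $(D_1,T,T')$ avoids a piece $D'\subseteq D_1$ as required. Extending it along $P_1,\dots,P_q$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:guard}]
Suppose first that a piece $D\subseteq V(G)-X$ has $|N(D)|\le2$. Obtain $G'$ by deleting $D$ and, if $N(D)=\{u,v\}$ with $u\ne v$, adding as many new edges $uv$ as there are edge-disjoint paths from $u$ to $v$ in $G\br D$. Then $G'$ has no $\DF_t$ minor, and the same tuples of patterns have disjoint realizations in $G$ and $G'$. A guard of $G'$ gives a guard of $G$ that is no larger: if it contains all the new edges, replace them by a minimum edge cut between $u$ and $v$ in $G\br D$, and otherwise discard its new edges. Thus we may assume that
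\begin{equation}\label{eq:three}\tag{$*$}
|N(D)|\ge3\quad\text{for every piece }D\subseteq V(G)-X.
\end{equation}
Let $L=4(t+1)(2w+2)^3+2$ and $r=L^{2w+2}$. We assume that $c(G,X)$ is sufficiently large and derive a contradiction.

\step{1}{There are pieces $V(G)-X\supseteq D_0\supseteq\dots\supseteq D_r$ with $|N(D_i)|\le 2w+2$ such that, for $i<r$, any two vertices of $N(D_i)$ are joined by a path with non-empty interior in $D_i-D_{i+1}$.}

Corollary~\ref{c:bridges} and Lemma~\ref{l:shrink} give $D_0$ of large cost. Given $D_i$ of large cost, start with $D=D_i$ and treat the pairs $x,y\in N(D_i)$ one at a time. Take a passage for $(D_i,\{x\},\{y\})$. If it meets $D$, let $a$ precede its first vertex in $D$ and let $b$ follow its last. Apply Lemma~\ref{l:bypass} to $(D,\{a\},\{b\})$, reroute the passage between $a$ and $b$, and replace $D$ by $D'$. The final $D$ is $D_{i+1}$. The lemma is used a bounded number of times in all, so (1) follows.

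\medskip
For $a<b$, let $\lambda(a,b)$ be the largest number of disjoint paths from $N(D_a)$ to $N(D_b)$. Every such path meets $N(E)$ for every piece $E$ with $D_b\subseteq E\subseteq D_a$. In particular $\lambda$ does not decrease when we pass to a subinterval of $[a,b]$. By Menger's theorem, a set $U$ of $\lambda(a,b)$ vertices separates $N(D_a)$ from $N(D_b)$. It avoids $D_b$, since the paths can be chosen to avoid $D_b$. The component $E$ of $G\setminus U$ containing $D_b$ satisfies
\[D_b\subseteq E\subseteq D_a\quad\text{and}\quad |N(E)|\le\lambda(a,b).\]
By~\eqref{eq:three}, $3\le\lambda(a,b)\le2w+2$.

Divide $[0,r]$ into $L$ equal subintervals, and if one of them has larger $\lambda$, pass to it and repeat. We reach an interval $[a,b]$ that has the same value $q$ of $\lambda$ as each of its $L$ subintervals. Take $q$ disjoint paths from $N(D_a)$ to $N(D_b)$ as strands. Choose a piece $E$ as above for each odd-numbered subinterval, obtaining $E_1\supseteq\dots\supseteq E_{L/2}$. Then $N(E_i)$ consists of exactly one vertex of each strand, and the vertices of a strand in $E_i$ are exactly those after this one. The \emph{$i$th segment} of a strand is its subpath from $N(E_i)$ to $N(E_{i+1})$.

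\step{2}{For each $i<L/2$, the $i$th segment of some strand forms a junction with two links whose interiors lie in $E_i-E_{i+1}$.}

There is $j$ with $E_i\supseteq D_j\supsetneq D_{j+1}\supseteq E_{i+1}$. Every $i$th segment meets $N(D_j)$, so by (1) any two of them are joined by a path with interior in $E_i-E_{i+1}$. Such a path can meet a strand internally only in an $i$th segment of positive length. Consider the links contained in these paths. As $E_i$ is a piece, $N(E_{i+1})$ meets $E_i$, so some $i$th segment $P$ has positive length. If (2) fails, then $P$ is linked to at most one other segment $Q$, and $Q$ either has length zero or is linked only to $P$. Then none of our paths leads from $P$ to a third segment. Since $q\ge3$, this proves (2).

\medskip
The $L/2-1$ junctions in (2) are independent, contrary to Lemma~\ref{l:junction}.
\end{proof}

\section{Bounded $\nu_\C$ and $e_\C$}\label{sec:edit}

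We first extend Theorem~\ref{thm:guard} to graphs that contain double fans, provided the set $A_0$ keeps clear of them. Let $G$ have terminals $X$. For $Y\subseteq X$, let $G^Y$ be the union of the blocks of $G\setminus Y$ with no $\DF_t$ minor. A set of edges is \emph{$t$-plain} if it lies in $G^Y$ for some $Y\subseteq X$.

\begin{LEM}\label{l:plain}
If $|X|\le s$, then there is $F\subseteq E(G)$, of size bounded in terms of $k,t,s$, that satisfies the definition of a guard for all $t$-plain sets $A_0$.
\end{LEM}

\begin{proof}
There are boundedly many choices for $Y$ and for the patterns of $A_1,\dots,A_k$, so it suffices to find $F$ for one such choice. Fix disjoint minimal sets $A_1,\dots,A_k$ with these patterns. Each is a forest with its leaves in $X$, and so is a union of at most $2s$ paths with no internal vertex in $X$.

Let $G_0$ be the union of the at most $s$ components of $G^Y$ that meet $X$. Each is a connected union of blocks of $G\setminus Y$, so it intersects each of our paths in a subpath or not at all. Let $X'$ consist of $X\cap V(G_0)$ and the ends of all these subpaths. Then $|X'|\le s+4ks^2$, and $X'$ contains every vertex of $G_0$ incident with an edge of some $A_i-E(G_0)$. As $\DF_t$ is $2$-connected, it is not a minor of $G_0$. By Theorem~\ref{thm:guard}, $(G_0,X')$ has a guard $F$ of bounded size.

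Let $A_0\subseteq E(G^Y)-F$. Discarding its components that miss $X$, we may assume that it lies in $G_0$. Apply the guard to $A_0$ and the sets $A_i\cap E(G_0)$, and then restore the edges of $A_i-E(G_0)$. The resulting sets are disjoint and have the required patterns on $X$.
\end{proof}

The next two lemmas supply plain sets when a chain of double fans is excluded.

\begin{LEM}\label{l:rooted}
Let $J$ be $2$-connected with a $\DF_{4t+2}$ minor, and let $a,b\in V(J)$ be distinct. Then $J$ has a $\DF_t$ minor in which $a$ and $b$ lie in the branch sets of different hubs.
\end{LEM}

\begin{proof}
Choose the branch sets of $\DF_{4t+2}$ to partition $V(J)$. If $a,b$ lie in the same branch set $B$, use two disjoint paths from $\{a,b\}$ to $V(J)-B$ to split $B$ into two pieces, containing $a$ and $b$ respectively, each with a neighbor outside $B$. Contract all the sets, keeping the names $a,b$.

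Suppose that a hub was split. We may assume that $a$ has at least $2t+1$ neighbors on the rim. Contract $b$ into the other hub, through one rim vertex if necessary. Some remaining subpath of the rim contains $t$ neighbors of $a$, which gives the minor.

Otherwise there are two disjoint paths from $\{a,b\}$ to the hubs that use at most two of the original rim sets. This is clear if nothing was split. If a rim set was split, then either $a,b$ can be matched to the hubs by edges, or one of them is adjacent to both hubs and the other to another rim vertex. Contract the two paths. Some remaining subpath of the rim has $t$ vertices.
\end{proof}

\begin{LEM}\label{l:Y}
Let $P$ be a path in a graph $G$ with no $\CF_t$ minor. There is $Y\subseteq V(G)$, of size bounded in terms of $t$, such that no block of $G\setminus Y$ has both an edge of $P$ and a $\DF_{4t+2}$ minor.
\end{LEM}

\begin{proof}
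The tree-width of $G$ is at most some $w=w(t)$. By Lemma~\ref{l:tw}(a), it suffices to bound the size of a family $\mc J$ of disjoint $2$-connected subgraphs, each with an edge of $P$ and a $\DF_{4t+2}$ minor. Suppose that $\mc J$ is very large. We shall find $J_1,\dots,J_t\in\mc J$ and disjoint paths joining $J_i$ to $J_{i+1}$ for $i<t$, with interiors avoiding $J_1\cup\dots\cup J_t$. By Lemma~\ref{l:rooted} this gives a $\CF_t$ minor, a contradiction.

The \emph{span} of $J$ on a path $Q$ that meets it is the least subpath containing $V(J)\cap V(Q)$. Among $m$ spans, either $n$ are disjoint or at least $m/n$ share a vertex $z$. In the second case all but at most one of the corresponding subgraphs meet both components of $Q\setminus z$.

It follows that, for every $n$, if $Q$ meets sufficiently many members of $\mc J$, then $n$ of these have disjoint spans on some subpath of $Q$. Indeed, otherwise we can split $Q$ at $z$, set one half aside, and repeat with the other half and the members meeting both. After $w+2$ rounds this contradicts Lemma~\ref{l:tw}(d).

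If $t$ members have disjoint spans on $P$, then the paths between these spans are as required, because each span has an edge. Otherwise many members meet each of two disjoint subpaths of $P$. Applying the previous paragraph twice gives disjoint paths $Q,Q'$ and $t^2$ members with disjoint spans on each. By the Erd\H{o}s--Szekeres theorem, some $J_1,\dots,J_t$ among them occur in the same order on both, after reversing $Q'$ if necessary. Join $J_i$ to $J_{i+1}$ along $Q$ for odd $i$ and along $Q'$ for even $i$.
\end{proof}

We can now prove the main theorem. Passing through fractional packings is a familiar strategy for packing and covering problems; compare~\cite{Alon}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k\ge2$ and $\nu_\C(G)<k$. We bound $e_\C(G)$ in terms of $\mc F,t,k$. Put $t_1=k(t+1)$ and $t_2=4t_1+2$. As $\CF_{t_1}$ contains $k$ disjoint copies of $\CF_t$, it is not a minor of $G$. In particular $G$ has bounded tree-width.

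A \emph{model} is a subgraph $M$ of $G$ that is a subdivision of a member of $\mc F$, with a fixed choice of branch vertices. Let $K(M)$ be the set of its edges incident with branch vertices. Apply Lemma~\ref{l:Y} to each subdivided edge, and let $Y(M)$ be the union of the resulting sets and the branch vertices. Then no block of $G\setminus Y(M)$ has both an edge of $M$ and a $\DF_{t_2}$ minor. Let $Z(M)$ consist of $Y(M)$ and all vertices joined to $Y(M)$ by edges of $M$. There is a bound $\sigma$ on $|Z(M)|$.

\step{1}{If $A\subseteq E(G)$ has the same pattern on $Z(M)$ as $E(M)-K(M)$, then $A\cup K(M)$ contains the edge set of a model.}

The two ends of the interior of a subdivided edge lie in $Z(M)$, so they lie in one component of $(V(G),A)$. These components are distinct for distinct subdivided edges and contain no branch vertex. This proves (1).

\medskip
We use the following construction twice. Given vertex weights of total at most $W$ and $\delta>0$, take $X$ from Lemma~\ref{l:tw}(b). Merge the components of $G\setminus X$ into at most $2W/\delta+1$ sets, called \emph{cells}, each of weight at most $\delta$. The graphs $G\br D$ for cells $D$, together with $G[X]$, partition $E(G)$. A cell is \emph{special} for $M$ if it meets $Z(M)$, so at most $\sigma$ cells are special for $M$.

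\step{2}{If $D$ is not special for $M$, then $E(M)\cap E(G\br D)$ avoids $K(M)$, and it is $t_2$-plain in every subgraph of $G\br D$ containing it, provided all vertices of $X$ are taken as terminals.}

No edge of this set is incident with $Y(M)$, and deleting $Y(M)\cap X$ from $G\br D$ leaves a subgraph of $G\setminus Y(M)$. This proves (2).

\step{3}{There is $\varepsilon=\varepsilon(\mc F,t,k)>0$ such that, for every probability distribution on the models, some edge lies in the random model with probability more than $\varepsilon$.}

Suppose that each edge has probability at most $\varepsilon$. Give a vertex $v$ the weight $\Pr[v\in Z(M)]$, and form cells with $W=\sigma$ and $\delta=1/(2\sigma k^2)$. For each model $M$ and cell $D$, apply Lemma~\ref{l:plain} with parameters $k,t_2$ to
\[G\br D\setminus K(M)\quad\text{with terminals}\quad X\cup(Z(M)\cap D).\]
Let $F(M)$ be the union of the resulting sets over all cells, together with $K(M)$ and $E(G[X])$. Then $|F(M)|\le N$ for some $N=N(\mc F,t,k)$ that does not depend on $\varepsilon$. Set $\varepsilon=1/(2k^2N)$.

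Choose $M_1,\dots,M_k$ independently at random. A given cell is special for $M_j$ with probability at most $\delta$. So the probability that some cell is special for two of the models is at most $\binom k2\sigma\delta<1/2$. The probability that $M_j$ has an edge in $F(M_i)$ for some $i\ne j$ is at most $k(k-1)N\varepsilon<1/2$. Fix models for which neither happens. None of them has an edge in $G[X]$.

For each cell $D$, choose $i$ such that $D$ is not special for any $M_j$ with $j\ne i$. Start with the edges of $M_i$ in $G\br D\setminus K(M_i)$. Add the sets $E(M_j)\cap E(G\br D)$ for $j\ne i$ one at a time, using (2) and Lemma~\ref{l:plain}. We obtain $k$ disjoint sets in $G\br D\setminus K(M_i)$ with the same patterns as before. Doing this in every cell replaces each $E(M_j)-K(M_j)$ by a set $A_j$ with the same pattern on $X\cup Z(M_j)$, and the sets $A_j\cup K(M_j)$ are pairwise disjoint. By (1), $\nu_\C(G)\ge k$. This contradiction proves (3).

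\medskip
By (3), every fractional packing of models has value less than $1/\varepsilon$. Linear programming duality gives non-negative edge weights, of total at most $1/\varepsilon$, such that every model has weight at least $1$. Give each vertex the total weight of its incident edges, and form new cells with $W=2/\varepsilon$ and $\delta=1/(2\sigma)$. Put $k'=\lceil3/\varepsilon\rceil$. Apply Lemma~\ref{l:plain} with parameters $k',t_2$ to each $G\br D$ with terminals $X$. Let $F$ be the union of the resulting sets and $E(G[X])$. Its size is bounded.

Suppose that $G\setminus F$ contains a model $M$. If $D$ is not special for $M$, then by (2) the pattern of $M$ in $G\br D$ has $k'$ disjoint realizations there. Replace the part of $M$ in $G\br D$ by the lightest of them. The replacements weigh at most $1/(\varepsilon k')\le1/3$ altogether, and the parts of $M$ in the special cells weigh at most $\sigma\delta=1/2$. By (1) there is a model of weight less than $1$, a contradiction. Hence $e_\C(G)\le|F|$.
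\end{proof}

\section{Bounded edge-brittleness}\label{sec:eta}

In this section we prove Theorem~\ref{thm:eta} by studying pairs of vertices of high edge-connectivity. For a related result on infinite graphs, see Kurkofka~\cite{Kurkofka}. We use the following theorem.

\begin{THM}[Huynh, Joret, Micek, and Wood~\cite{HJMW}; Dang and Thomas~\cite{DT}]\label{thm:pw}
Let $H_1$ be a graph that becomes a forest after deleting one vertex, and let $H_2$ be outerplanar. Then the $2$-connected graphs with neither $H_1$ nor $H_2$ as a minor have bounded path-width.
\end{THM}

A pair of distinct vertices is \emph{$g$-joined} if there are $g$ edge-disjoint paths between them. It is \emph{$m$-fat} if there are $m$ internally disjoint paths of length at least two between them.

\begin{LEM}\label{l:fat}
For all $p,m$ there is $g$ such that every graph of path-width at most $p$ with a $g$-joined pair has an $m$-fat pair.
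\end{LEM}

\begin{proof}
For $p=0$ take $g=1$. Let $g'$ work for $p-1$, put $g=(2p+1)(mg'+1)$, and let $u,v$ be $g$-joined. In a path-decomposition of width at most $p$, let $G'$ be the graph induced on the bags containing $u$. Then $G'\setminus u$ has path-width at most $p-1$. Let $U$ consist of $v$ and the vertices other than $u$ in the first and last of these bags. A path from $u$ stays in $G'$ up to its first vertex in $U$. As $|U|\le2p+1$, some $u'\in U$ is joined to $u$ in $G'$ by $mg'$ edge-disjoint paths of length at least two. If $u,u'$ is not $m$-fat, then by Menger's theorem $g'$ of these paths share an internal vertex $u''$. Now $u',u''$ is $g'$-joined in $G'\setminus u$, and we apply induction.
\end{proof}

\begin{LEM}\label{l:onepair}
If a minor-closed class $\C$ contains neither $\mc O$ nor $\mc T$, then for some $g$ every connected graph in $\C$ has at most one $g$-joined pair.
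\end{LEM}

\begin{proof}
The class excludes an outerplanar graph and some $\Theta_n$, and $\Theta_n\setminus y$ is a forest. So its members have bounded tree-width, and by Theorem~\ref{thm:pw} their blocks have bounded path-width. Let $G\in\C$ be connected.

For large $m$, the graph $G$ has at most one $m$-fat pair. Indeed, given two, discard the paths that have a vertex of either pair in their interior. By the bipartite Ramsey theorem and Lemma~\ref{l:tw}(d), we can keep $n+1$ paths for each pair with all interiors disjoint. If the pairs share a vertex, we have a $\Theta_n$ minor. Otherwise take a shortest path between the two subdivisions of $K_{2,n+1}$, extend it along at most one path of each to a vertex of each pair, and contract it. Again we have a $\Theta_n$ minor.

If a pair is $g_0$-joined, then so is a pair within the first block on the way from one vertex to the other. By Lemma~\ref{l:fat} we can thus choose $g_0$ so that every member of $\C$ with a $g_0$-joined pair has an $m$-fat pair. Suppose that $G$ has two $3g_0$-joined pairs, and let $a,b$ be its $m$-fat pair. One of the two, say $v,v'$, has $v\notin\{a,b\}$. Stop the paths from $v$ to $v'$ at their first vertices in $\{a,b,v'\}$. Then $g_0$ of them have the same end, so $G\setminus a$ or $G\setminus b$ has a $g_0$-joined pair. This gives a second $m$-fat pair, a contradiction.
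\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eta}]
By~\cite[Proposition~1.6]{KNO}, $\eta_{\mc O}$ is unbounded on graphs with $e_{\mc O}=1$. The same holds for $\mc T$. To see this, add the edge $xz$ to $\Theta_n$. If a partition has fewer than $n$ edges between its parts, then one part contains a path of length four from $x$ to $z$, and hence a $5$-cycle. No member of $\mc T$ has a $5$-cycle. Since $K_{2,3}\in\mc T$, neither of $\mc O,\mc T$ contains the other. It remains to prove the linear bound.

Let $g$ be given by Lemma~\ref{l:onepair}, and put $d=2g^2+2$.

\step{1}{If $u,v$ is $d$-joined in a connected graph $G'\in\C$, then there is $U\subseteq V(G')-\{u,v\}$, with fewer than $d$ edges leaving it, that contains the non-empty interior of a path from $u$ to $v$.}

The pair is $(g+1)$-fat. Otherwise, by Menger's theorem, a third vertex lies on $g$ of the $d$ paths and forms a second $g$-joined pair with $u$. Take $g+1$ paths witnessing fatness, and shorten one of them within its own vertex set so that $u$ and $v$ each have exactly one neighbor in its interior $I$.

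If no $U\supseteq I$ is as required, then there are $d$ edge-disjoint paths from $I$ to $\{u,v\}$ with interiors avoiding $I\cup\{u,v\}$. At most two are single edges, so we may assume that $g^2$ longer ones end at $u$. If $g$ of these have the same second vertex, that vertex forms a second $g$-joined pair with $u$. Otherwise $g$ of them have distinct second vertices, and they remain edge-disjoint when $I$ is contracted. In this minor $u$ is $g$-joined both to the new vertex and to $v$. Either case contradicts Lemma~\ref{l:onepair}, which proves (1).

\medskip
Let $G'=G\setminus F\in\C$ with $|F|=e_\C(G)$. For each $uv\in F$ with both ends in one component of $G'$, choose a set with fewer than $d$ edges of $G'$ leaving it: the set $U$ from (1) if $u,v$ is $d$-joined in $G'$, and a set separating $u$ from $v$ otherwise. Refine the partition of $V(G)$ into components of $G'$ by all these sets. At most $d|F|$ edges of $G$ join different parts. By Lemma~\ref{l:onepair}, each part contains at most one edge $uv\in F$. If it does, then it avoids the corresponding $U$, so $uv$ can be obtained by contracting a path of $G'$ whose interior is outside the part. Hence every part induces a minor of $G'$, and $\eta_\C(G)\le d\,e_\C(G)$.
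\end{proof}

\section{Bounded vertex-brittleness}\label{sec:kappa}

We need two facts from~\cite[Proposition~1.8 and Lemma~3.5]{KNO}. Neither $\kappa_\C$ nor $\nu_\C$ increases under taking topological minors, and both are at least $\ell$ on $\fan(J,S,\ell)$ for every $\C$-snare $(J,S)$.

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
These facts give the ``only if'' part of (i). They also show that (i) implies (ii), by taking $\mc G=\{G:\nu_\C(G)\le k\}$.

Suppose that $\mc G$ contains $\Fan(J,S)$ for no $\C$-snare, but $\kappa_\C$ is unbounded on $\mc G$. A large wall $J$ is not in $\C$, so $(J,\emptyset)$ is a $\C$-snare and some $\fan(J,\emptyset,\ell)$ is not in $\mc G$. This graph is subcubic, so it is not a minor of any member of $\mc G$. By Theorem~\ref{thm:grid}, the members of $\mc G$ have tree-width at most some $w$.

Call a piece $D$ of $G\in\mc G$ \emph{bad} if $G\br D\notin\C$. A piece containing a bad piece is bad. If $Y$ meets all bad pieces, then the $Y$-bridges show that $\kappa_\C(G)\le|Y|$. By Lemma~\ref{l:tw}(a), for every $m$ some $G\in\mc G$ has $m$ disjoint bad pieces. Put weight one on a vertex of each, and apply Lemma~\ref{l:tw}(b) with $\delta=4(w+1)^2$, followed by Lemma~\ref{l:tw}(c). The resulting set $X^+$ has at most $m/2$ vertices. So at least $m/2$ of the pieces avoid $X^+$, and at least $m/(2\delta)$ components of $G\setminus X^+$ are bad. Each has at most $2w+2$ neighbors. By the sunflower lemma~\cite{ER}, taking $m$ large gives arbitrarily many bad components $D$ whose neighborhoods pairwise intersect in the same set $S$. The pairs $(G\br D,S)$ are $\C$-snares, and any two share exactly $S$.

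We shrink each of them. In $G\br D$ take a subdivision of a member of $\mc F$, and add an edge from each vertex of $S$ to $D$. After deleting $S$ this subgraph has boundedly many components. Connect them by adding paths of $G\br D\setminus S$, one at a time, each meeting the current subgraph only in its ends. Mark $S$, the branch vertices, and the ends of all added edges and paths. The edges of the resulting graph form boundedly many internally disjoint paths between marked vertices, with unmarked interiors. Shortening those longer than two to length two gives a $\C$-snare $(J,S)$ of bounded size, a subdivision of which lies in $G\br D$ with $S$ fixed. There are finitely many such snares with $S$ labeled. So for one of them $\fan(J,S,\ell)\in\mc G$ for all $\ell$, a contradiction. This proves (i) and (ii).

A minor-closed class that excludes a planar graph excludes a wall, so (i) and (ii) hold for it. Now let $\C$ be a proper minor-closed class containing all planar graphs. It suffices to disprove (ii). We use the surface construction of~\cite{RS5}, whose projective case appears in~\cite{KNO}; the facts about surfaces can be found in~\cite{MT}.

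Let $g\ge1$ be the least Euler genus of a graph outside $\C$, and let $H\notin\C$ be embedded in a surface $\Sigma$ of Euler genus $g$. By enlarging $H$ we may assume that it is connected. Let $G$ be a cubic graph embedded in $\Sigma$ with large face-width. Two edge-disjoint subgraphs of $G$ become vertex-disjoint when vertices of degree at most one are repeatedly deleted, and this does not change their Euler genus. As Euler genus is additive over disjoint unions, $\nu_\C(G)\le1$.

On the other hand, there is a set $Y$ of $\kappa_\C(G)$ vertices such that every component of $G\setminus Y$ is in $\C$. So $G\setminus Y$ has no $H$ minor. Every graph embedded in $\Sigma$ with sufficiently large face-width has an $H$ minor~\cite{RS7}, and deleting a vertex lowers the face-width by at most one. Thus $\kappa_\C(G)$ tends to infinity with the face-width of $G$.
\end{proof}

\section{Graphs with large edit distance and small capacity}\label{sec:example}

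Take a path $z_0z_1\cdots z_n$ and paths $R_1,\dots,R_n$ on $2n$ vertices each, all disjoint. Join the odd-numbered vertices of $R_j$ to $z_{j-1}$ and the even-numbered ones to $z_j$. Call this graph $L_n$; its $j$th \emph{layer} is induced by $R_j$, $z_{j-1}$, and $z_j$. The \emph{condensed wall} of~\cite{BHJ} is obtained from $L_n$ by adding a vertex $a$ adjacent to the first vertex of every $R_j$ and a vertex $b$ adjacent to the last vertex of every $R_j$.

We use the same bottleneck as~\cite{BHJ}, but mark the ends of the $R_j$ with leaves in place of $a$ and $b$. Let $G_n$ be obtained from $L_n$ as follows. Attach two leaves to each end of each $R_j$, turning it into a tree $R_j^+$. For each of $z_0$ and $z_n$, add $n+2$ copies of $K_{1,6}$ and join their centers to it.

Let $A$ be the tree formed by joining a root to the centers of three copies of $K_{1,6}$. Let $B$ be the six-vertex tree with two vertices of degree three. Let $T$ be the tree formed from two copies of $A$ and one of $B$ by joining the first root to the second root and to a vertex of degree three in $B$.

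\begin{LEM}\label{l:example}
After deleting any fewer than $n$ edges, $G_n$ still has a $T$ minor. However, $G_n$ has no two edge-disjoint subgraphs with $T$ minors.
\end{LEM}

\begin{proof}
After the deletion some layer $j$ is intact together with its leaves, and three stars are intact and attached at each of $z_0,z_n$. Every layer has $n$ edge-disjoint paths between its two vertices $z_{i-1},z_i$. So there remains a path $Q$ from $z_0$ to $z_n$ that uses the edge $z_{j-1}z_j$ and avoids $R_j$. Take $Q\setminus z_n$ and $z_n$ as the two roots, and contract $R_j^+$ to $B$. This gives a $T$ minor.

Put $Z=\{z_0,\dots,z_n\}$. We claim that $G_n\setminus\{z_0,z_n\}$ has no $A$ minor. Such a minor cannot lie in a star. A piece inside $R_j^+$ has at most four neighbors in $R_j^+$ and two in $Z$. So the branch sets of the three centers, which have degree seven, contain vertices $z_h,z_i,z_j$ respectively, say with $h<i<j$. The branch sets of the root and of the first and third centers then connect $z_h$ to $z_j$ avoiding $z_i$. This is impossible, which proves the claim.

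Now let $M\subseteq G_n$ have a $T$ minor. By the claim, one copy of $A$ uses $z_0$ and the other uses $z_n$. So $M$ has a path $Q$ from $z_0$ to $z_n$ that avoids the branch sets of $B$. Every such path contains $Z$. As $B$ is not a minor of a star, its branch sets lie in some $R_j^+$ and contain both vertices of degree three in that tree. Hence $M$ contains all edges of $R_j$, and $Q$ uses $z_{j-1}z_j$. These edges together separate $z_0$ from $z_n$. So $G_n\setminus E(M)$ has no path from $z_0$ to $z_n$, and therefore no $T$ minor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Theorem~\ref{thm:main} shows that (ii) implies (i). Suppose that (ii) fails. Every block of $G_n$ is a subgraph of a double fan, so $G_n$ has no $H$ minor. Let $\C$ be the class of graphs with neither $H$ nor $T$ as a minor. By Lemma~\ref{l:example}, $\nu_\C(G_n)=1$ and $e_\C(G_n)\ge n$.
\end{proof}

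\begin{proof}[Proof of Proposition~\ref{prop:tree}]
By Lemma~\ref{l:example}, it suffices to find $T$ in the condensed wall with $n=15$, which has eight disjoint layers. The roots are $a$ and $b$, made adjacent by contracting along the path $R_j$ of one of these layers. In three other layers, contract $z_{j-1}$ with the first vertex of $R_j$ to get a center adjacent to $a$. In three more, contract $z_j$ with the last vertex of $R_j$ to get a center adjacent to $b$. In the eighth, contract $z_{j-1}$ with the first vertex of $R_j$, and use this vertex and $z_j$ as the two inner vertices of $B$. In each case the leaves are found on $R_j$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

If $\C$ is closed under disjoint unions, then $\nu_\C\le e_\C\le\eta_\C$ by~\cite[Observation~1.1]{KNO}. Since $\Theta_n$ is a subgraph of $\CF_n$ for $n\ge2$, Theorems~\ref{thm:main} and~\ref{thm:eta} give the following.

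\begin{COR}
Let $\C$ be minor-closed and closed under disjoint unions. If $\C$ excludes an outerplanar graph and some $\Theta_n$, then each of $\nu_\C,e_\C,\eta_\C$ is bounded by a function of any other.
\end{COR}

One part of the questions in~\cite{KNO} is not fully settled here: we do not list the minimal minor-closed classes for which $e_\C$ is not bounded by a function of $\nu_\C$. By Theorem~\ref{thm:main}, each of them contains every chain of double fans. By Theorem~\ref{thm:dichotomy}, the only $2$-connected graphs common to all of them are the minors of double fans.

\begin{QUE}
Which graphs $H$ that are not $2$-connected satisfy condition {\rm(i)} of Theorem~\ref{thm:dichotomy}?
\end{QUE}

Our proof also gives a very large bounding function.

\begin{QUE}
Under the hypotheses of Theorem~\ref{thm:main}, is $e_\C$ bounded by a polynomial in $\nu_\C$?
\end{QUE}

\end{document}
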